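\documentclass[11pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{bm,amsthm,amssymb}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}
\usepackage{babel}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{model}{The model}

\newcommand{\md}{\mathop{}\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\GG}{\mathsf{G}}

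\begin{document}
\title[Kac's program for the relativistic Landau equation]{Kac's program for the relativistic Landau equation via microcanonical binary collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spatially homogeneous relativistic Landau equation with Coulomb interaction from a conservative system of colliding particles, for all times and for data arbitrarily far from equilibrium.
In each collision, two particles diffuse for a time $h$ on the sphere determined by their total energy and momentum.
For smooth positive data with exponential tails, the entropy of the $N$-particle law relative to the tensorized solution is at most $C_T(1+Nh^{1/4})$ on $[0,T]$, and the marginals converge in $L^1$, uniformly on $[0,\infty)$, as $N\to\infty$ and $h\to0$.
For the relativistic Landau master equation, which is the limit $h\to0$, the relative entropy is bounded independently of $N$; this order is optimal.
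The Fisher information is not monotone in this setting.
The proof uses a moment identity for the empirical measure to write the fluctuations of the mean field as conservative fluxes between pairs of particles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Coulomb collisions in a plasma whose particles move at speeds comparable to that of light are described by the relativistic Landau equation of Beliaev and Budker \cite{BB56}.
Normalize the rest mass and the speed of light to one, so that a particle with momentum $p\in\R^3$ has energy $p^0=\sqrt{1+|p|^2}$.
In the spatially homogeneous case the momentum distribution solves
\begin{equation}\label{eq:Landau}
\partial_tf_t(p)=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big(f_t(q)\nabla_pf_t(p)-f_t(p)\nabla_qf_t(q)\big)\md q,
\end{equation}
where, with $c=p^0q^0-p\cdot q\ge1$ and $s=\sqrt{c^2-1}$,
\begin{equation}\label{eq:kernel}
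\Phi=\frac{c^2}{p^0q^0s^3}\,S,\qquad
S=s^2\Id-(p-q)\otimes(p-q)+(c-1)(p\otimes q+q\otimes p).
\end{equation}
The letters $c$ and $s$ keep this meaning throughout.
The kernel has the Coulomb singularity $|p-q|^{-1}$ and is not of convolution type.
The equilibria are the J\"uttner densities, whose logarithm is an affine function of $(p^0,p)$.

Kac \cite{Kac56} proposed to justify homogeneous kinetic equations as limits of Markov systems of particles that undergo random conservative collisions.
What must be shown is propagation of chaos: finitely many particles become independent as $N\to\infty$, and their common law solves the kinetic equation.
Convergence that is uniform in time also links the relaxation of the particles to that of the equation; for the Boltzmann equation with hard spheres this is due to Mischler--Mouhot \cite{MM13}.

For the nonrelativistic Landau--Coulomb equation, Kac's problem was solved in 2025 by Feng--Wang \cite{FW25} and Tabary \cite{Tab25a} for diffusive systems, and by Du \cite{Du25} for a jump process of \emph{microcanonical binary collisions} (MBC).
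All three proofs rest on the monotonicity of the Fisher information discovered by Guillen--Silvestre \cite{GS25}.
For \eqref{eq:Landau} this monotonicity is false, both for the equation and for the particles (Remark~\ref{rem:Fisher}), and to our knowledge no propagation of chaos result was available.
The purpose of this paper is to carry out Kac's program for \eqref{eq:Landau}, starting from a relativistic version of Du's process.

\begin{model}
Let $N\ge2$ and $0<h\le1$.
The \emph{relativistic MBC process} is the pure-jump Markov process $\bm p=(p_1,\dots,p_N)$ on $\R^{3N}$ in which each unordered pair of particles collides at rate $1/(Nh)$.
Let $p,q$ be the momenta of the colliding pair.
If $p=q$, nothing happens.
Otherwise, in the center-of-momentum frame of the pair, the two momenta are opposite and point in directions $\pm\sigma\in\S^2$.
Keeping their length fixed, let $\sigma$ follow for a time $h$ the diffusion with generator
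\begin{equation}\label{eq:beta}
\beta\,\Delta_{\S^2},\qquad \beta=\frac{2(c+1)c^2}{p^0q^0s^3},
\end{equation}
and then return to the laboratory frame.
During this motion $c$ and $s$ are constant, while the time-dilation factor $p^0q^0$ is evaluated along the path.
Every collision conserves $\sum_ip_i$ and $\sum_ip_i^0$, and is reversible for the microcanonical measure.
\end{model}

Write $H(F)=\int F\log F$ and $H(F|G)=\int F\log(F/G)$.
We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $f_0$ be a smooth positive probability density on $\R^3$ such that, for some $\theta_0>0$,
\begin{equation}\label{eq:data}
\sup_p\ee^{\theta_0p^0}f_0(p)<\infty,\qquad
\sup_p|\nabla^j\log f_0(p)|<\infty\quad\text{for every }j\ge1.
\end{equation}
Let $F^N_t$ be the law of the relativistic MBC process with initial law $f_0^{\otimes N}$, and let $F_t^{k|N}$ be its $k$-particle marginal.
Then \eqref{eq:Landau} has a global classical solution $(f_t)_{t\ge0}$ with datum $f_0$, and the following hold.

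1. For every $T>0$ there is $C_T$, depending only on $T$ and $f_0$, such that for all $N\ge2$ and $0<h\le1$,
\begin{equation}\label{eq:main}
\sup_{t\le T}H\big(F_t^N\big|f_t^{\otimes N}\big)\le C_T\big(1+Nh^{1/4}\big).
\end{equation}
Consequently, $\|F_t^{k|N}-f_t^{\otimes k}\|_{L^1}^2\le4C_Tk\,(N^{-1}+h^{1/4})$ for $t\le T$ and $1\le k\le N$.

2. If $h=h_N\to0$ at any speed, then for every $k\ge1$,
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\big\|F_t^{k|N}-f_t^{\otimes k}\big\|_{L^1(\R^{3k})}=0.
\]
\end{theorem}

Letting $h\to0$ in \eqref{eq:main} gives a bound independent of $N$ for the diffusive Kac system with the untruncated kernel \eqref{eq:kernel} (Corollary~\ref{cor:master}).
The term of order one in \eqref{eq:main} cannot be removed (Remark~\ref{rem:sharp}).
We do not claim that the exponent $1/4$ is optimal, and we give no rate in the second assertion.

\begin{remark}[Data and solution class]
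Condition \eqref{eq:data} involves no smallness.
It holds, for example, for every finite mixture of J\"uttner densities with arbitrary drifts and temperatures.
The solution satisfies $f_t\le C\ee^{-\theta p^0}$ for all $t\ge0$.
By the theorem of Strain--Wang \cite{SW20}, it is therefore the only weak solution with datum $f_0$ such that $(p^0)^7f\in L^1(0,T;L^1\cap L^\infty)$.
\end{remark}

\subsection{Relation to existing works}

Three lines of work are relevant here.

\vspace{0.8ex}
\textbf{The relativistic Landau equation.}
Lemou \cite{Lem00} analyzed the linearized operator, and Strain--Guo \cite{SG04} constructed global solutions near equilibrium.
For large homogeneous data, Strain--Taskovi\'c \cite{ST19} obtained weak solutions from an entropy dissipation estimate in the spirit of Desvillettes \cite{Des15}.
The uniqueness theorem of \cite{SW20} and the regularity estimates of Henderson--Snelson--Tarfulea--Taskovi\'c \cite{HSTT25} are conditional on a priori bounds.
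These works do not supply the global smooth solution to which we compare the particles, so we construct it in Section~\ref{sec:regularity}.
There we use the lifting method and the spherical inequality of \cite{GS25}.
A weighted Fisher information also appears in Xu's pointwise bounds for the nonrelativistic equation \cite{Xu26}.

\vspace{0.8ex}
\textbf{Particle systems for the nonrelativistic equation.}
The conservative Landau particle system was studied in \cite{MPS11,Car16,FG17}, and the Coulomb case was settled without a rate in \cite{FW25,Tab25a,Du25}.
The relative entropy method of Jabin--Wang \cite{JW18} was applied to Maxwellian molecules in \cite{CFGJW24}, and Tabary \cite{Tab25b} used relative entropy to prove weak--strong uniqueness.
The closest result to ours is the recent theorem of Feng--Wang \cite{FW26} for the nonrelativistic Coulomb master equation,
\[
H\big(F^N_t\big|f_t^{\otimes N}\big)\le C\exp\big(Ct\sqrt{\log N}\big),
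\]
from which they also deduce a uniform-in-time rate.
We share three devices with their proof.
The entropy dissipation is used only on configurations whose empirical moments are close to the limiting ones, the other configurations are charged to the relative entropy, and large times are treated by comparison with equilibrium.
Our estimate has no loss in $N$.
This is helped by the uniform ellipticity and the exponential tails of the relativistic problem, and we make no claim about the nonrelativistic one.

\vspace{0.8ex}
\textbf{Microcanonical collisions and the moment identity.}
Two ideas are taken from Du \cite{Du25}.
The first is to realize a collision as a heat flow on the two-body microcanonical sphere, so that the dissipation of this flow passes to the jump process by convexity.
The second is an explicit moment identity, descended from \cite{Des15}, that recovers a full log-gradient from its differences along collision directions when a covariance matrix is nondegenerate.
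In \cite{Du25} the identity is applied to the limiting density, in order to reach a uniqueness class.
We find a relativistic version and apply its transpose to the \emph{empirical measure}.
This use of the identity replaces both the Fisher bound on the particles and the compactness argument, and it yields a rate.

\subsection{Proof strategy}

We follow the entropy of $F_t^N$ relative to $f_t^{\otimes N}$.
Its growth is caused by the difference $X_i$ between the empirical drift acting on particle $i$ and its mean-field value.
The size of $X_i$ is controlled by concentration inequalities.
However, it is the divergence of $X_i$ that enters the entropy balance, and this has a Coulomb singularity with no exponential moment.

The dissipation of a collision between $i$ and $j$ lets us modify the drift, at a quadratic cost, by any flux between these two particles that conserves their energy (Lemma~\ref{lem:flux}).
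The moment identity (Lemma~\ref{lem:moment}) provides such fluxes whose average over $j$ is exactly $X_i$.
They cancel the singular term.
The recoil on the partners lies in the span of ten fixed smooth functions and contributes only products of fluctuations and terms of order $1/N$ (Proposition~\ref{prop:fluxes}).
The error due to the finite step $h$ is controlled by the entropy lost in one collision.

For the limit equation, we measure the Fisher information in the hyperbolic metric of the mass shell, with the weight $(p^0)^{-2}$.
Near the diagonal, a relativistic collision differs from a classical one by a relative error of the order of the distance between the particles.
The spherical inequality of \cite{GS25} handles the main term, and Hardy's inequality bounds the error by the weighted information times the Euclidean one.
The latter is integrable in time, again by the moment identity, so Gr\"onwall's inequality applies.

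\vspace{0.8ex}
\emph{Layout of the paper.}
Section~\ref{sec:geometry} describes the collision geometry and the moment identity.
Section~\ref{sec:information} contains the entropy estimates for the process, and Section~\ref{sec:fluxes} constructs the fluxes.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using Proposition~\ref{prop:solution} on the limit equation, whose proof occupies Section~\ref{sec:regularity}.
Section~\ref{sec:discussion} treats the master equation and optimality.
Appendix~\ref{sec:appendix} constructs the regularized solutions.

\section{Collision geometry and the moment identity}\label{sec:geometry}

\subsection{Collision spheres and kernel bounds}

Put $P=(p^0,p)$ and $Q=(q^0,q)$, and denote the velocities by $v=p/p^0$ and $w=q/q^0$.
The Minkowski form $\langle P,Q\rangle=p\cdot q-p^0q^0$ makes the mass shell a hyperbolic space $\HH$, with volume $\md p/p^0$ and
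\[
|\nabla_\HH u|^2=|\nabla u|^2+(p\cdot\nabla u)^2.
\]
If $d$ is the hyperbolic distance between $P$ and $Q$, then $c=\cosh d$ and $s=\sinh d$.
We have
\begin{equation}\label{eq:elementary}
c\le2p^0q^0,\qquad \Big|\log\frac{p^0}{q^0}\Big|\le d,\qquad |\nabla_pc|\le s,\qquad
|p-q|^2+|p\times q|^2\le2p^0q^0(c-1).
\end{equation}
The middle two bounds follow from $|\nabla_\HH p^0|=|p|$ and $|\nabla_\HH c|=s$.
In the last one, the left side equals $(c-1)(p^0q^0+p\cdot q+1)$.

Fix a Lie subgroup $\{\Gamma_U\}_{U\in\HH}$ of the Lorentz group that acts simply transitively on $\HH$, labeled so that $\Gamma_U(1,0)=U$.
The translations and dilations of the upper half-space model form such a group.
Geodesic coordinates around the midpoint $U$ of $P$ and $Q$,
\begin{equation}\label{eq:coordinates}
P=\Gamma_U(\cosh r,\,\sigma\sinh r),\qquad Q=\Gamma_U(\cosh r,\,-\sigma\sinh r),\qquad r=d/2,\quad\sigma\in\S^2,
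\end{equation}
give a diffeomorphism $(U,r\sigma)\mapsto(P,Q)$ from $\HH\times\R^3$ onto $\HH\times\HH$.
Since $P+Q=2U\cosh r$, fixing the energy and momentum of the pair means fixing $(U,r)$.
We call the resulting set a \emph{collision sphere}.

For $\eps\in[0,1]$ and $D=\nabla_p-\nabla_q$, define
\[
\Lambda_\eps=\frac{c^2}{p^0q^0(s^2+\eps^2)^{3/2}},\qquad
\Phi_\eps=\Lambda_\eps S,\qquad \beta_\eps=2(c+1)\Lambda_\eps,\qquad
L_\eps=D\cdot(\Phi_\eps D).
\]
We omit the index when $\eps=0$.
Then $\Phi_\eps=\vartheta_\eps\Phi$, where
\begin{equation}\label{eq:vartheta}
\vartheta_\eps=(1+\eps^2/s^2)^{-3/2},\qquad 0\le1-\vartheta_\eps\le\min\{1,2\eps/s\}.
\end{equation}
The right side of \eqref{eq:Landau}, with kernel $\Phi_\eps$, is $\mathcal C_\eps(f)=\int L_\eps(f\otimes f)\md q$.
The parameter $\eps$ is used only in proofs.

\begin{lemma}\label{lem:kernel}
For $\eps\in[0,1]$ the following hold off the diagonal.
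\begin{enumerate}
\item[(i)] $L_\eps=\beta_\eps\Delta_\sigma$, and $\beta_\eps\md p\md q$ is the product of $\md\sigma$ and a measure in $(U,r)$. Also $S\nabla_pc=S\nabla_qc=0$.
\item[(ii)] For $\xi\in\R^3$,
\[
\frac{|(v-w)\times\xi|^2}{2(q^0)^2}\le\Phi_1\xi\cdot\xi\le\Phi_\eps\xi\cdot\xi\le6\vartheta_\eps\coth d\,|\xi|^2,
\qquad \Phi_\eps(v-w)=0.
\]
\item[(iii)] For $\eps>0$, $\Phi_\eps\in C_b^\infty(\R^6)$. On each set $\{d\ge d_0\}$ with $d_0>0$, the derivatives of $\Phi_\eps$ of any fixed order are bounded uniformly in $\eps$.
\item[(iv)] If $\psi=\nabla\log g\in C^1_b$, then $|L(g\otimes g)|\le C\coth d\;g\otimes g$, with $C$ depending only on $\|\psi\|_{C^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2$ be an orthonormal basis of $T_\sigma\S^2$.
The vectors $n_a=\Gamma_U(0,\tau_a)$ form an orthonormal basis of $\{P,Q\}^\perp$.
Inverting the Gram matrix of $P,Q$ gives
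\[
s^2\sum_an_a\otimes n_a=s^2\operatorname{diag}(-1,1,1,1)-P\otimes P-Q\otimes Q+c(P\otimes Q+Q\otimes P),
\]
and the spatial block of this tensor is $S$.
Moving either $P$ or $Q$ in the direction $n_a$ leaves $c$ stationary, so $S\nabla_pc=S\nabla_qc=0$.
Moving $\sigma$ in the direction $\tau_a$ moves $(P,Q)$ with velocity $(n_a,-n_a)\sinh r$.
As $s^2=2(c+1)\sinh^2r$, we obtain
\begin{equation}\label{eq:carre}
\Phi_\eps DF\cdot DF'=\beta_\eps\nabla_\sigma F\cdot\nabla_\sigma F'.
\end{equation}
The measure $\beta_\eps\md p\md q$ is Lorentz invariant, hence uniform in $\sigma$ given $(U,r)$.
Integrating \eqref{eq:carre} by parts proves (i).

The Gram determinant of $P,Q,(0,\xi)$ equals $-S\xi\cdot\xi$.
Expanding it by the Cauchy--Binet formula recovers the decomposition of \cite{ST19}:
\[
S\xi\cdot\xi=|(q^0p-p^0q)\times\xi|^2-\big((p\times q)\cdot\xi\big)^2=(p^0q^0)^2\big(|y|^2-(w\cdot y)^2\big),\qquad y=(v-w)\times\xi.
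\]
This gives the null vector.
It also gives the lower bound, because $\Phi_1=S/(cp^0q^0)$, $1-|w|^2=(q^0)^{-2}$ and $c\le2p^0q^0$.
The upper bound follows from $\operatorname{tr}S=2s^2+|p\times q|^2$ and \eqref{eq:elementary}.

For (iii), write
\[
\Phi_\eps=\frac{c^3}{(s^2+\eps^2)^{3/2}}\Big[\frac{c^2-1}{cp^0q^0}\Id-\frac{p^0}{cq^0}\,v\otimes v-\frac{q^0}{cp^0}\,w\otimes w+v\otimes w+w\otimes v\Big].
\]
By \eqref{eq:elementary}, the three scalar coefficients in the bracket are at most $2$.
Moreover, every derivative of $p^0$, $q^0$ or $c$ is bounded by a constant times the function itself.
For $c$, use $|\nabla_pc|\le s$, the bound $|\nabla^j_pc|\le C_jq^0/p^0\le2C_jc$ for $j\ge2$, and the boundedness of the mixed derivatives.

Finally, (i) gives $D\cdot\Phi=Lp=-\beta(p-q)$.
With $\delta\psi=\psi(p)-\psi(q)$, it follows that
\[
\frac{L(g\otimes g)}{g\otimes g}=\Phi:\big(\nabla\psi(p)+\nabla\psi(q)\big)+\Phi\,\delta\psi\cdot\delta\psi-\beta(p-q)\cdot\delta\psi.
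\]
To obtain (iv), use $\beta|p-q|^2\le4c^2/s$ when $d\le1$, and $\beta|p-q|\le C$ when $d\ge1$.
\end{proof}

\subsection{Reconstruction from collision directions}

For multi-indices $|\alpha|\le2$, set $m_\alpha(p)=(p^0)^{-2}v^\alpha$.
For a probability measure $\rho$, let $\bm m(\rho)=(\langle\rho,m_\alpha\rangle)_\alpha\in\R^{10}$.
The weighted mean and covariance of the velocity,
\[
\bar v_\rho=\frac{\langle\rho,m_0v\rangle}{\langle\rho,m_0\rangle},\qquad
\Sigma_\rho=\big\langle\rho,\,m_0\,(v-\bar v_\rho)\otimes(v-\bar v_\rho)\big\rangle,
\]
are smooth functions of $\bm m(\rho)$.
Let $\lambda(\rho)$ be the least eigenvalue of $\Sigma_\rho$.
When $\lambda(\rho)>0$, define the matrix $K_\rho(p,q)$ by
\begin{equation}\label{eq:K}
K_\rho(p,q)X=\tfrac12(w-v)\times\big(X\times\phi(q)\big),\qquad \phi(q)=(q^0)^{-2}\Sigma_\rho^{-1}(w-\bar v_\rho).
\end{equation}

\begin{lemma}\label{lem:moment}
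Let $\rho$ be any probability measure with $\lambda(\rho)>0$.
Then the range of $K_\rho(p,q)$ is orthogonal to $v-w$, and
\begin{equation}\label{eq:moment}
\int K_\rho(p,q)\rho(\md q)=\Id,\qquad
|K_\rho(p,q)^{\mathsf T}\xi|^2\le2\lambda(\rho)^{-2}\,\Phi_1(p,q)\xi\cdot\xi.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=w-v$, so that $2K_\rho=(\phi\cdot z)\Id-\phi\otimes z$.
By construction, $\int\phi\md\rho=0$ and $\int\phi\otimes z\,\rho(\md q)=\Id$.
Hence $2\int K_\rho\,\rho(\md q)=3\Id-\Id$.
Next, $2K_\rho^{\mathsf T}\xi=\phi\times(\xi\times z)$ and $|\phi|\le2\lambda(\rho)^{-1}(q^0)^{-2}$.
The inequality now follows from Lemma~\ref{lem:kernel}(ii).
\end{proof}

Set $E_0=\int p^0f_0$, and let $\mathcal K$ be the set of probability densities with $\int p^0\rho\le E_0$ and $H(\rho)\le H(f_0)$.
This set is weakly compact in $L^1$.
The function $\lambda$ is weakly continuous, and it is positive on densities because the momenta with velocity in a given plane form a null set.
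Therefore
\begin{equation}\label{eq:lambda0}
\lambda_0:=\min_{\mathcal K}\lambda>0.
\end{equation}
We write $I(\rho)=4\int|\nabla\sqrt\rho|^2$ for the Fisher information, and
\[
\mathcal D_\eps(\rho)=2\iint\Phi_\eps D\sqrt{\rho\otimes\rho}\cdot D\sqrt{\rho\otimes\rho}\,\md p\md q
\]
for the entropy dissipation.
For $\eps=0$, the next estimates are due to Strain--Taskovi\'c \cite{ST19}.

\begin{corollary}\label{cor:coercive}
If $\lambda(\rho)>0$, then $\int\Phi_\eps(p,q)\rho(\md q)\ge\frac12\lambda(\rho)^2\Id$.
If also $I(\rho)<\infty$, then $I(\rho)\le C\lambda(\rho)^{-2}(1+\mathcal D_\eps(\rho))$, with $C$ universal.
\end{corollary}

\begin{proof}
For the first bound, apply Jensen's inequality to $\xi=\int K_\rho^{\mathsf T}\xi\,\rho(\md q)$.
For the second, \eqref{eq:moment} gives
\begin{equation}\label{eq:reconstruct}
\nabla\rho(p)=\int K_\rho^{\mathsf T}D(\rho\otimes\rho)\md q+\rho(p)\int K_\rho^{\mathsf T}\nabla\rho(q)\md q.
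\end{equation}
The last integral is at most $C/\lambda(\rho)$, by integration by parts.
Square, divide by $\rho(p)$, and use the Cauchy--Schwarz inequality and \eqref{eq:moment}.
\end{proof}

\section{Information estimates for the MBC process}\label{sec:information}

We first state what is needed about the limit equation.
The proof is given in Section~\ref{sec:regularity} and does not involve the particles.

\begin{proposition}\label{prop:solution}
Under \eqref{eq:data}, equation \eqref{eq:Landau} has a positive global classical solution that conserves mass, momentum and energy, has nonincreasing entropy, and satisfies:
\begin{enumerate}
\item[(i)] $f_t\le C\ee^{-\theta p^0}$ for all $t\ge0$, for some $C,\theta>0$;
\item[(ii)] for every $T$ and $j\ge1$, the functions $\partial_t\log f$ and $\nabla^j\log f$ are continuous and bounded on $[0,T]\times\R^3$;
\item[(iii)] $H(f_t|M)\to0$ as $t\to\infty$, where $M$ is the J\"uttner density with the momentum and energy of $f_0$.
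\end{enumerate}
\end{proposition}

Let $L_{ij}$ be the operator $L$ acting on $(p_i,p_j)$.
By Lemma~\ref{lem:kernel}(i), it is an elliptic operator on each collision sphere, symmetric for the conditional Lebesgue measure.
Thus $\ee^{\tau L_{ij}}$, defined sphere by sphere, is a Markov semigroup that is symmetric for Lebesgue measure on $\R^{3N}$.
The process has the bounded generator
\begin{equation}\label{eq:generator}
\mathcal L^{N,h}=\frac1{Nh}\sum_{i<j}(\mathcal Q_{ij}-\Id),\qquad \mathcal Q_{ij}=\ee^{hL_{ij}},
\end{equation}
and $F_t^N=\exp(t\mathcal L^{N,h})f_0^{\otimes N}$ is a bounded exchangeable density.
Let $\mu=\frac1N\sum_i\delta_{p_i}$ and $\en=\langle\mu,p^0\rangle\ge1$.
Since $\en$ is conserved, its law does not depend on $t$.
In particular,
\begin{equation}\label{eq:energy}
\int\en^4F_t^N\le C,\qquad \int(\en-E_0)^2F_t^N\le C/N.
\end{equation}
For a bounded probability density $F$ with finite energy, define the entropy loss
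\[
\mathcal E_{ij}(F)=h^{-1}\big[H(F)-H(\mathcal Q_{ij}F)\big]\ge0.
\]

\begin{lemma}\label{lem:balance}
Put $G_t=f_t^{\otimes N}$ and $\mathcal H(t)=\frac1NH(F_t^N|G_t)$. Then
\begin{equation}\label{eq:total-loss}
\int_0^\infty\frac1{N^2}\sum_{i<j}\mathcal E_{ij}(F_t^N)\md t\le C,
\end{equation}
with $C$ depending only on $f_0$, and for every $t_1\ge0$,
\begin{equation}\label{eq:balance}
\mathcal H(t_1)\le\int_0^{t_1}\bigg[\frac1{N^2}\sum_{i<j}\frac{H(\mathcal Q_{ij}F_t^N|G_t)-H(F_t^N|G_t)}h-\int\langle\mu,\partial_t\log f_t\rangle F_t^N\bigg]\md t.
\end{equation}
\end{lemma}

\begin{proof}
We use the Poisson expansion, as in \cite{Du25}.
Let $\mathcal Q$ be the average of the $\mathcal Q_{ij}$ and $\nu=(N-1)/(2h)$.
Then $F^N_{t+\tau}=\ee^{-\nu\tau}\sum_n\frac{(\nu\tau)^n}{n!}\mathcal Q^nF_t^N$.
Since $H$ is convex and does not increase under $\mathcal Q$,
\[
H(F^N_{t+\tau})\le\ee^{-\nu\tau}H(F_t^N)+(1-\ee^{-\nu\tau})H(\mathcal QF_t^N).
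\]
Hence $H(F_t^N)$ is nonincreasing.
By convexity again, its derivative is at most $-\frac1N\sum_{i<j}\mathcal E_{ij}(F_t^N)$ almost everywhere, and therefore
\[
H(F^N_{t_1})-H(F_0^N)\le-\int_0^{t_1}\frac1N\sum_{i<j}\mathcal E_{ij}(F_t^N)\md t.
\]
Nonnegativity of $H(F_t^N|M^{\otimes N})$ gives $H(F_t^N)\ge-CN$, which proves \eqref{eq:total-loss}.
Finally, $|\log G_t|\le C_TN\en$ on $[0,T]$, and $\partial_t\log G_t$ is bounded there.
We may thus differentiate $\int F_t^N\log G_t$ using \eqref{eq:generator}.
Subtracting the result gives \eqref{eq:balance}.
\end{proof}

For the rest of this section and the next one, fix $t\le T$ and put
\[
g=f_t,\qquad G=g^{\otimes N},\qquad\psi=\nabla\log g,\qquad \dv^gW=\nabla\cdot W+\psi\cdot W.
\]
We write $\dv^g_i$ for this operator in the variable $p_i$, and set $\psi_{ij}=\psi(p_i)-\psi(p_j)$ and $\Phi_{ij}=\Phi(p_i,p_j)$.
The cost of a flux $W\in\R^3$ between $i$ and $j$ is
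\[
|W|_{ij}^2=\sup_{\xi\in\R^3}\big(2W\cdot\xi-\Phi_{ij}\xi\cdot\xi\big).
\]
On the plane orthogonal to $v_i-v_j$ this is the square of a norm, and $|\Phi_{ij}\xi|_{ij}^2=\Phi_{ij}\xi\cdot\xi$.

\begin{lemma}\label{lem:flux}
Let $W\in C^1(\R^{3N};\R^3)$ satisfy $W\cdot(v_i-v_j)=0$, and set
\begin{equation}\label{eq:Theta}
\Theta_{ij}[W]=(\dv_i^g-\dv_j^g)W+\tfrac14|W-\Phi_{ij}\psi_{ij}|_{ij}^2.
\end{equation}
Let $F$ be a bounded probability density with finite energy.
Suppose that $|\Theta_{ij}[W]|\le\bar\Theta$, where $\bar\Theta\in L^2(F)$ is constant on the collision spheres of the pair $(i,j)$. Then
\[
\frac{H(\mathcal Q_{ij}F|G)-H(F|G)}h\le\int\Theta_{ij}[W]\,F+2\sqrt{h\,\mathcal E_{ij}(F)}\;\|\bar\Theta\|_{L^2(F)}.
\]
\end{lemma}

\begin{proof}
Let $F_\tau=\ee^{\tau L_{ij}}F$.
Fix the other particles and a collision sphere on which $F$ has positive mass, and integrate for the moment only over this sphere.
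For $\tau>0$, $F_\tau$ is smooth and positive there.
Write $\eta=D\log(F_\tau/G)$; only its pairing with vectors orthogonal to $v_i-v_j$ is used, and this involves only tangential derivatives.
By \eqref{eq:carre},
\begin{align*}
\frac{\md}{\md\tau}\int F_\tau\log\frac{F_\tau}G
&=-\int F_\tau\,\Phi_{ij}\eta\cdot(\eta+\psi_{ij})\\
&=\int F_\tau\big[\eta\cdot(W-\Phi_{ij}\psi_{ij})-\Phi_{ij}\eta\cdot\eta\big]-\int F_\tau\,\eta\cdot W.
\end{align*}
The bracket is at most $\frac14|W-\Phi_{ij}\psi_{ij}|_{ij}^2$.
The vector field $W\cdot D$ annihilates $p_i+p_j$ and $p_i^0+p_j^0$, so it is tangent to all collision spheres.
Its divergence for the conditional measure is then its Euclidean divergence, and the last term equals $\int F_\tau(\dv^g_i-\dv^g_j)W$.
Integrating in $\tau$ and over the spheres gives
\[
H(\mathcal Q_{ij}F|G)-H(F|G)\le\int_0^h\!\int_{\R^{3N}}\Theta_{ij}[W]\,F_\tau\md\bm p\md\tau.
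\]
It remains to replace $F_\tau$ by $F$.
Jensen's inequality gives $\log F_\tau\ge\ee^{\tau L_{ij}/2}\log F_{\tau/2}$, so that $\int F\log F_\tau\ge H(F_{\tau/2})$ by symmetry.
Consequently, for $\tau\le h$,
\[
\|\sqrt{F_\tau}-\sqrt F\|_2^2\le H(F|F_\tau)\le H(F)-H(F_{\tau/2})\le h\,\mathcal E_{ij}(F).
\]
Since $\int\bar\Theta^2F_\tau=\int\bar\Theta^2F$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Construction of the collision fluxes}\label{sec:fluxes}

In this section constants depend only on $T$ and $f_0$.
Fix $\eps\in(0,1]$, write $\delta\psi=\psi(p)-\psi(q)$, and define
\[
B(p,q)=\Phi_\eps\,\delta\psi,\qquad a(p)=\int B(p,q)g(q)\md q,\qquad \omega(p,q)=1+(p^0+q^0)\mathbf 1_{\{d\le1\}}.
\]
The kernel $B$ is smooth, antisymmetric and orthogonal to $v-w$.
The weight $\omega$ is constant on collision spheres, and $\omega\le C\min\{p^0,q^0\}$ by \eqref{eq:elementary}.

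\begin{lemma}\label{lem:B}
Let $\mathcal T=m_\alpha(p)\,e\cdot\nabla_p+m_\alpha(q)\,e\cdot\nabla_q$, with $|\alpha|\le2$ and $|e|=1$. Then
\begin{gather}
|B|+|\mathcal TB|+\Phi\delta\psi\cdot\delta\psi\le C\omega,\qquad
|\nabla B|\le\frac{C\omega c}{s+\eps},\qquad
(1-\vartheta_\eps)^2\,\Phi\delta\psi\cdot\delta\psi\le C\eps\omega^2,\label{eq:B}\\
|a|+|\nabla a|\le C,\qquad|\dv^ga-\partial_t\log f_t|\le C\eps.\label{eq:a}
\end{gather}
\end{lemma}

\begin{proof}
For $d>1$, \eqref{eq:B} follows from Lemma~\ref{lem:kernel}(iii) and \eqref{eq:vartheta}.
Let $d\le1$.
Then $p^0$, $q^0$ and $\omega$ are comparable, and \eqref{eq:kernel} and \eqref{eq:elementary} give
\[
|\delta\psi|\le C|p-q|\le C\omega d,\qquad |S|+d|\nabla S|\le C\omega^2d^2,\qquad
\Lambda_\eps+d|\nabla\Lambda_\eps|\le\frac C{\omega^2(d+\eps)^3}.
\]
With \eqref{eq:vartheta}, these imply every bound in \eqref{eq:B} except the one on $\mathcal TB$.
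For that bound, note that the increments of $m_\alpha$ and $m_\alpha v$ between $p$ and $q$ are at most $C\omega^{-2}|p-q|$.
From $2(c-1)=|p-q|^2-(p^0-q^0)^2$ we deduce $|\mathcal Tc|\le C\omega^{-2}|p-q|^2\le Cd^2$.
It follows that
\[
|\mathcal TS|\le C\omega^2d^2,\qquad|\mathcal T\Lambda_\eps|\le C\Lambda_\eps,\qquad|\mathcal T\delta\psi|\le C|p-q|,
\]
and so $|\mathcal TB|\le C\omega$.

Since $(q^0)^2g$ is bounded and $d^{-2}$ is locally integrable on $\HH$, we have $\int\omega\coth^2d\;g(q)\md q\le C$.
This bounds $a$ and $\nabla a$.
Finally, $g\dv^ga=\mathcal C_\eps(g)$, $g\,\partial_t\log f_t=\mathcal C(g)$ and $L_\eps=\vartheta_\eps L$.
The last estimate therefore follows from Lemma~\ref{lem:kernel}(iv) and \eqref{eq:vartheta}.
\end{proof}

The fluctuation of the drift on particle $i$ is
\[
X_i=\frac1N\sum_{j}B(p_i,p_j)-a(p_i),\qquad |X_i|\le C\en.
\]
We collect all the fluctuations that will occur in
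\[
\mathcal Z=\frac1N\sum_i|X_i|^2+|\bm m(\mu)-\bm m(g)|^2+\sum_{|\alpha|\le2}\big|\langle\mu,\nabla m_\alpha+m_\alpha\psi\rangle\big|^2+(\en-E_0)^2.
\]
The following pointwise estimate is the main step of the proof.

\begin{proposition}\label{prop:fluxes}
There are smooth fields $W_{ij}:\R^{3N}\to\R^3$ with $W_{ij}\cdot(v_i-v_j)=0$ such that, at every configuration with distinct momenta,
\begin{gather}
\frac1{N^2}\sum_{i<j}\Theta_{ij}[W_{ij}]-\langle\mu,\partial_t\log f_t\rangle\le C\Big(\mathcal Z+\frac\en N+\eps\en^2\Big),\label{eq:pointwise}\\
|\Theta_{ij}[W_{ij}]|\le C\eps^{-1}\big(\omega(p_i,p_j)+\en^2\big).\label{eq:rough}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Definition of the fluxes.}
We have $g\in\mathcal K$, and $\bm m(\mathcal K)$ is compact.
By \eqref{eq:lambda0}, there is $\delta_0>0$ such that $\bar v_\rho$ and $\Sigma_\rho^{-1}$ are smooth functions of $\bm m(\rho)$, bounded with their derivatives, on the $\delta_0$-neighborhood of $\bm m(\mathcal K)$.
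Choose $\chi_0\in C_c^\infty(\R^{10};[0,1])$, supported in the open ball of radius $\delta_0$ and equal to one near the origin.
Put $\chi=\chi_0(\bm m(\mu)-\bm m(g))$.
Then
\begin{equation}\label{eq:bad}
(1-\chi)\en\le(1-\chi)(E_0+1)+(\en-E_0)^2\le C\mathcal Z.
\end{equation}
Define, with the value zero where $\chi=0$,
\[
Y_{ij}=\chi K_\mu(p_i,p_j)X_i,\qquad W_{ij}=\chi B(p_i,p_j)-Y_{ij}+Y_{ji}.
\]
These fields are smooth and orthogonal to $v_i-v_j$, and $W_{ji}=-W_{ij}$.
By \eqref{eq:K},
\[
\chi K_\mu(p,q)=\sum_{|\alpha|\le2}m_\alpha(q)\,k_\alpha(v,\bm m(\mu)),
\]
where the matrices $k_\alpha$ are bounded with their derivatives for $|v|\le1$.
The identity \eqref{eq:moment} for the measure $\mu$ gives $\frac1N\sum_jY_{ij}=\chi X_i$.
Therefore the empirical drift cancels:
\begin{equation}\label{eq:cancel}
\frac1N\sum_jW_{ij}=\chi a(p_i)+\sum_\alpha m_\alpha(p_i)\Xi_\alpha,\qquad
\Xi_\alpha=\frac1N\sum_jk_\alpha(v_j,\bm m(\mu))X_j.
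\end{equation}

\emph{Step 2. The divergence terms.}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let $\mathcal T_{\alpha l}=\sum_im_\alpha(p_i)\,e_l\cdot\nabla_{p_i}$.
By antisymmetry and \eqref{eq:cancel},
\begin{align*}
\frac1{N^2}\sum_{i<j}(\dv^g_i-\dv^g_j)W_{ij}
&=\chi\langle\mu,\dv^ga\rangle+\frac1N\sum_ia(p_i)\cdot\nabla_{p_i}\chi\\
&\quad+\sum_\alpha\langle\mu,\nabla m_\alpha+m_\alpha\psi\rangle\cdot\Xi_\alpha+\frac1N\sum_{\alpha,l}e_l\cdot\mathcal T_{\alpha l}\Xi_\alpha.
\end{align*}
By \eqref{eq:a} and \eqref{eq:bad}, the first term differs from $\langle\mu,\partial_t\log f_t\rangle$ by at most $C(\eps+\mathcal Z)$.
The second is at most $C/N$, because $|\nabla_{p_i}\bm m(\mu)|\le C/N$.
The third is at most $C\mathcal Z$, because $|\Xi_\alpha|^2\le\frac CN\sum_j|X_j|^2$.
For the fourth, $\mathcal T_{\alpha l}v_j$ and $\mathcal T_{\alpha l}\bm m(\mu)$ are bounded, and Lemma~\ref{lem:B} gives
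\[
|\mathcal T_{\alpha l}X_j|\le C+\frac CN\sum_k\omega(p_j,p_k)\le C\en.
\]
Thus the fourth term is at most $C\en/N$, uniformly in $\eps$.

\emph{Step 3. The quadratic terms.}
By the inequality in \eqref{eq:moment} and $\Phi_1\le\Phi$, we have $|Y_{ij}|_{ij}^2\le C|X_i|^2$.
Moreover,
\[
W_{ij}-\Phi_{ij}\psi_{ij}=-\big[(1-\chi)\vartheta_\eps+(1-\vartheta_\eps)\big]\Phi_{ij}\psi_{ij}-Y_{ij}+Y_{ji}.
\]
With $\omega_{ij}=\omega(p_i,p_j)$, the bounds \eqref{eq:B} yield
\begin{equation}\label{eq:quadratic}
|W_{ij}-\Phi_{ij}\psi_{ij}|_{ij}^2\le C\big[(1-\chi)\omega_{ij}+\eps\omega_{ij}^2+|X_i|^2+|X_j|^2\big].
\end{equation}
Since $\omega_{ij}\le Cp_j^0$ and $\omega_{ij}^2\le Cp_i^0p_j^0$, the average of the right side is at most $C(\mathcal Z+\eps\en^2)$, by \eqref{eq:bad}.
Together with Step~2, this proves \eqref{eq:pointwise}.

\emph{Step 4. The rough bound.}
The first inequality in \eqref{eq:B} lets us replace $\eps\omega_{ij}^2$ by $\omega_{ij}$ in \eqref{eq:quadratic}.
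The quadratic term is thus at most $C(\omega_{ij}+\en^2)$.
Also $|\nabla B|\le C\omega/\eps$, so the derivatives of $X_i$ and $X_j$ in $(p_i,p_j)$ are at most $C\en/\eps$.
Hence $W_{ij}$ and its derivatives in $(p_i,p_j)$ are at most $C(\omega_{ij}+\en)/\eps$.
This proves \eqref{eq:rough}.
\end{proof}

\begin{lemma}\label{lem:concentration}
For $t\le T$, we have $\int\mathcal Z\,F_t^N\le C(\mathcal H(t)+1/N)$.
\end{lemma}

\begin{proof}
Under $G$ and conditionally on $p_i$,
\[
X_i+\frac{a(p_i)}N=\frac1N\sum_{j\ne i}\big(B(p_i,p_j)-a(p_i)\big),
\]
where the summands are independent, centered and bounded by $Cp_j^0$.
They have a uniform exponential moment by Proposition~\ref{prop:solution}(i).
Bernstein's inequality gives $G(|X_i|>x)\le C\ee^{-2\delta Nx^2}$ for $0\le x\le1$ and some $\delta>0$.
Hence $\int\exp(\delta N\min\{|X_i|^2,1\})\,G\le C$.
The entropy inequality $\int\varphi F\le H(F|G)+\log\int\ee^\varphi G$ then yields
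\[
\int\min\{|X_i|^2,1\}\,F_t^N\le C(\mathcal H(t)+1/N).
\]
Since $|X_i|\le C\en$, we have $|X_i|^2\le C\min\{|X_i|^2,1\}+C(\en-E_0)^2$, and \eqref{eq:energy} controls the last term.
The other terms of $\mathcal Z$ are squares of empirical means of bounded functions with zero $g$-mean; note that $\int(\nabla m_\alpha+m_\alpha\psi)g=0$.
The same argument applies to them.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the solution of Proposition~\ref{prop:solution}.
At each time $t\le T$, apply Lemma~\ref{lem:flux} to $F_t^N$ and the fluxes of Proposition~\ref{prop:fluxes}.
Take for $\bar\Theta_{ij}$ the right side of \eqref{eq:rough}.
It is constant on collision spheres, and \eqref{eq:energy} gives
\[
\frac1{N^2}\sum_{i<j}\|\bar\Theta_{ij}\|^2_{L^2(F_t^N)}\le\frac C{\eps^2}\int(\en^2+\en^4)F_t^N\le\frac C{\eps^2}.
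\]
Insert the result in \eqref{eq:balance}, and use \eqref{eq:pointwise} and Lemma~\ref{lem:concentration}.
For $t_1\le T$ we obtain
\[
\mathcal H(t_1)\le C\int_0^{t_1}\bigg[\mathcal H(t)+\frac1N+\eps+\frac{\sqrt h}\eps\Big(\frac1{N^2}\sum_{i<j}\mathcal E_{ij}(F_t^N)\Big)^{1/2}\bigg]\md t.
\]
Choose $\eps=h^{1/4}$.
By \eqref{eq:total-loss} and Gr\"onwall's inequality, $\mathcal H\le C_T(N^{-1}+h^{1/4})$ on $[0,T]$, which is \eqref{eq:main}.

For an exchangeable $F$ and a density $\rho$, superadditivity of the entropy gives $\lfloor N/k\rfloor H(F^{k|N}|\rho^{\otimes k})\le H(F|\rho^{\otimes N})$.
With Pinsker's inequality,
\begin{equation}\label{eq:Pinsker}
\|F^{k|N}-\rho^{\otimes k}\|_{L^1}^2\le\frac{4k}NH(F|\rho^{\otimes N}).
\end{equation}
This completes the first assertion.

Now let $h_N\to0$ and fix $T$.
By conservation of momentum and energy, $H(F_t^N|M^{\otimes N})$ differs from $H(F_t^N)$ by a constant, so it is nonincreasing.
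At time $T$,
\[
\frac1NH(F_T^N|M^{\otimes N})=\mathcal H(T)+\int F_T^{1|N}\log\frac{f_T}M.
\]
We know that $F_T^{1|N}\to f_T$ in $L^1$, and all these densities have energy $E_0$.
By Scheff\'e's lemma, the convergence holds in $L^1(p^0\md p)$.
Since $|\log(f_T/M)|\le C_Tp^0$, the right side tends to $H(f_T|M)$.
Use the first assertion for $t\le T$.
For $t\ge T$, apply \eqref{eq:Pinsker} with $\rho=M$ to both $F_t^N$ and $f_t^{\otimes N}$.
This gives
\[
\limsup_{N\to\infty}\ \sup_{t\ge0}\|F_t^{k|N}-f_t^{\otimes k}\|_{L^1}\le4\sqrt{kH(f_T|M)}.
\]
Let $T\to\infty$ and use Proposition~\ref{prop:solution}(iii).
\end{proof}

\section{Regularity for the limit equation}\label{sec:regularity}

This section proves Proposition~\ref{prop:solution}.
We estimate the solutions of the regularized equation uniformly in $\eps\in(0,1]$ and then let $\eps\to0$.
Unless stated otherwise, constants depend only on $f_0$.

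\begin{lemma}\label{lem:approx}
For $\eps\in(0,1]$, the equation $\partial_tf=\mathcal C_\eps(f)$ has a global classical solution $f^\eps$ with datum $f_0$.
On bounded time intervals, $f^\eps/f_0$ is bounded below by a positive constant and is bounded together with each of its $p$-derivatives, with bounds that may depend on $\eps$.
Mass, momentum and energy are conserved, and $\frac{\md}{\md t}H(f^\eps_t)=-\mathcal D_\eps(f_t^\eps)$.
\end{lemma}

The proof is in Appendix~\ref{sec:appendix}.
These bounds justify all the differentiations and integrations by parts below.
Since $f_t^\eps\in\mathcal K$ and $H$ is bounded below on $\mathcal K$, Corollary~\ref{cor:coercive} gives
\begin{equation}\label{eq:I-integrable}
\sup_{t\ge0}\int_t^{t+1}I(f^\eps_\tau)\md\tau\le C.
\end{equation}

\subsection{Weighted Fisher information along collisions}

Define
\[
J(f)=\int\frac{|\nabla_\HH\log f|^2}{(p^0)^2}\,f\md p\le I(f).
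\]
Let $R_k=(e_k\times\sigma)\cdot\nabla_\sigma$.
We use the following inequality of Guillen--Silvestre \cite{GS25}: if $F=\ee^u$ is smooth on $\S^2$ and $F(-\sigma)=F(\sigma)$, then
\begin{equation}\label{eq:GS}
\sum_{k=1}^3\int_{\S^2}F|\nabla_\sigma R_ku|^2\md\sigma\ge\frac{19}4\int_{\S^2}F|\nabla_\sigma u|^2\md\sigma.
\end{equation}

\begin{proposition}\label{prop:J}
We have $\frac{\md}{\md t}J(f^\eps_t)\le C(1+I(f_t^\eps))(1+J(f_t^\eps))$. Consequently, $\sup_{t\ge0}J(f_t^\eps)\le C$.
\end{proposition}

\begin{proof}
Write $f=f_t^\eps$, $F=f\otimes f$ and $u=\log F$.
Let $r_0\le1/2$ be a small constant fixed below.
Choose a smooth $\zeta(r)\in[0,1]$, equal to one for $r\le r_0/2$ and zero for $r\ge r_0$, with $|\zeta'|\le C\sqrt\zeta$.
Split $\mathcal C_\eps=\mathcal C^{\rm near}+\mathcal C^{\rm far}$ according to $\Phi_\eps=\zeta\Phi_\eps+(1-\zeta)\Phi_\eps$.

\emph{Step 1. Lifting to pairs.}
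Set
\[
\mathcal J(F)=\iint F\Big[\frac{|\nabla_{\HH,P}u|^2}{(p^0)^2}+\frac{|\nabla_{\HH,Q}u|^2}{(q^0)^2}\Big]\md p\md q,\qquad \dot F=\zeta\beta_\eps\Delta_\sigma F.
\]
At the product $F=f\otimes f$, the first variation of each half of $\mathcal J$ is $J'(f)$ applied to the corresponding marginal of the perturbation.
Both marginals of $\dot F$ equal $\mathcal C^{\rm near}(f)$.
Hence $2J'(f)[\mathcal C^{\rm near}(f)]=\mathcal J'(F)[\dot F]$.

We express $\mathcal J$ in the coordinates \eqref{eq:coordinates}, with $z=r\sigma$ and $r\le1/2$.
Let $Z_1,Z_2,Z_3$ be the vector fields $\Gamma_U(0,e_l)$ in the variable $U$.
By equivariance, $|\nabla_{\HH,P}u|^2$ and $|\nabla_{\HH,Q}u|^2$ are quadratic forms in $((Z_lu)_{l\le3},\nabla_zu)$ whose coefficients are smooth in $z$ and independent of $U$.
At $z=0$ their sum is one half of the Euclidean form.
Furthermore,
\begin{equation}\label{eq:energies}
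p^0=U^0(\cosh r+n\cdot\sigma\sinh r),\qquad q^0=U^0(\cosh r-n\cdot\sigma\sinh r),
\end{equation}
where $(U^0,U^0n)$ is the top row of $\Gamma_U$, and $|n|<1$.
Since $Z_l\Gamma_U$ is $\Gamma_U$ times a constant matrix, $Z_l\log U^0$ and $Z_ln$ are bounded.

Complete the list with $Z_4=\partial_r$ and $Z_{4+k}=r^{-1}R_k$ for $k=1,2,3$, and put $\xi=Zu\in\R^7$.
All seven fields commute with $\Delta_\sigma$.
We have
\[
\nabla_zu=\xi_4\sigma+(\xi_5,\xi_6,\xi_7)\times\sigma,\qquad|\nabla_zu|^2=\sum_{a\ge4}\xi_a^2,\qquad|\nabla_\sigma u|\le r|\xi|.
\]
It follows that the bracket in $\mathcal J$ equals $\frac12(U^0)^{-2}\,\GG\xi\cdot\xi$ for a symmetric matrix $\GG(U,r,\sigma)$, independent of $u$, with
\begin{equation}\label{eq:G}
\|\GG(U,r,\cdot)-\Id\|_{C^2(\S^2)}\le C_0r,
\end{equation}
where $C_0$ is universal.
We require $r_0$ so small that $\GG\ge\frac78\Id$ for $r\le r_0$.

Let $\gamma=3s^2/(s^2+\eps^2)\in[0,3]$.
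By \eqref{eq:energies}, $Z\log\beta_\eps+\gamma r^{-1}\bm e_4$ is bounded in $C^1(\S^2)$, where $\bm e_4$ is the fourth basis vector of $\R^7$.
With \eqref{eq:G}, this gives
\begin{equation}\label{eq:y}
\beta_\eps^{-1}\,\GG Z(\zeta\beta_\eps)=-\zeta\gamma r^{-1}\bm e_4+y,\qquad\|y\|_{C^1(\S^2)}\le C\sqrt\zeta.
\end{equation}

\emph{Step 2. Close collisions.}
The first variation is
\begin{gather*}
\mathcal J'(F)[\dot F]=\frac12\iint(U^0)^{-2}\big[2\GG\xi\cdot Z\dot F-(\GG\xi\cdot\xi)\dot F\big]\md p\md q,\\
Z\dot F=\zeta\beta_\eps\Delta_\sigma(F\xi)+Z(\zeta\beta_\eps)\Delta_\sigma F.
\end{gather*}
We use the identity
\[
\xi_a\Delta_\sigma(F\xi_b)+\xi_b\Delta_\sigma(F\xi_a)-\xi_a\xi_b\Delta_\sigma F=\Delta_\sigma(F\xi_a\xi_b)-2F\nabla_\sigma\xi_a\cdot\nabla_\sigma\xi_b
\]
and integrate by parts in $\sigma$, as Lemma~\ref{lem:kernel}(i) permits.
By \eqref{eq:y}, the result is $\mathcal J'(F)[\dot F]=\frac12\iint(U^0)^{-2}\beta_\eps F\,\mathcal I\md p\md q$, where
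\[
\mathcal I=\zeta(\Delta_\sigma\GG)\xi\cdot\xi-2\zeta\sum_{a,b}\GG_{ab}\nabla_\sigma\xi_a\cdot\nabla_\sigma\xi_b
+\frac{2\zeta\gamma}r\nabla_\sigma u\cdot\nabla_\sigma\xi_4-2\nabla_\sigma u\cdot\nabla_\sigma(y\cdot\xi).
\]
The four terms are bounded above, respectively, by
\[
Cr|\xi|^2,\qquad-\tfrac74\zeta|\nabla_\sigma\xi|^2,\qquad
\tfrac32\zeta|\nabla_\sigma\xi_4|^2+\frac{6\zeta}{r^2}|\nabla_\sigma u|^2,\qquad
\tfrac14\zeta|\nabla_\sigma\xi|^2+Cr|\xi|^2.
\]
Therefore
\[
\mathcal I\le\frac\zeta{r^2}\Big(6|\nabla_\sigma u|^2-\frac32\sum_k|\nabla_\sigma R_ku|^2\Big)+Cr|\xi|^2\mathbf 1_{\{r\le r_0\}}.
\]
The map $\sigma\mapsto-\sigma$ exchanges $p$ and $q$, so $F$ is even in $\sigma$.
Since $\frac32\cdot\frac{19}4>6$, inequality \eqref{eq:GS} shows that the first term has a nonpositive integral.
For the second, \eqref{eq:elementary} gives $r\beta_\eps\le C/(p^0q^0r^2)\le C|p-q|^{-2}$.
By symmetry and Hardy's inequality $\int|p-q|^{-2}f(q)\md q\le I(f)$, we conclude that
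\[
J'(f)[\mathcal C^{\rm near}(f)]\le C\iint\frac{f(p)f(q)}{|p-q|^2}\,\frac{|\nabla_\HH\log f(p)|^2}{(p^0)^2}\md p\md q\le CI(f)J(f).
\]

\emph{Step 3. Distant collisions.}
Write $\mathcal C^{\rm far}(f)=\mathcal Af$, where $\mathcal A\varphi=\nabla\cdot(A'\nabla\varphi+b'\varphi)$ and
\[
A'=\int(1-\zeta)\Phi_\eps f(q)\md q,\qquad b'=\int\nabla_q\cdot\big((1-\zeta)\Phi_\eps\big)f(q)\md q.
\]
By Lemma~\ref{lem:kernel}(iii), these coefficients are bounded in $C^3_b$.
Lemma~\ref{lem:kernel}(ii) gives $\zeta\Phi_1\le24r_0^2\Id$.
Hence, by Corollary~\ref{cor:coercive}, $A'\ge\frac14\lambda_0^2\Id$ if $r_0$ is small enough.
This fixes $r_0$.

The functional $J$ is the sum of the four terms $\int(Vf)^2/f$ with $V=(p^0)^{-1}\partial_l$, $l=1,2,3$, and $V=v\cdot\nabla$.
These fields have coefficients in $C_b^\infty$.
With $\varphi=V\log f$, the variation of such a term in the direction $\mathcal Af$ is
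\[
\int\big[2\varphi\,V\mathcal Af-\varphi^2\mathcal Af\big]=-2\int fA'\nabla\varphi\cdot\nabla\varphi+2\int\varphi\,[V,\mathcal A]f.
\]
The commutator is a second-order operator with coefficients bounded in $C^1_b$.
After one integration by parts, the last term is at most
\[
C\int f\big(|\nabla\varphi||\nabla\log f|+|\nabla\log f|^2+1\big).
\]
Young's inequality gives $J'(f)[\mathcal C^{\rm far}(f)]\le C(1+I(f))$, and the differential inequality follows.

Finally, since $J\le I$, \eqref{eq:I-integrable} shows that every interval of length one contains a time at which $J\le C$.
Integrate the bound on $\frac{\md}{\md t}\log(1+J)$ from such a time, or from $0$, and use \eqref{eq:I-integrable} again.
\end{proof}

\subsection{Pointwise bounds and passage to the limit}

We need the nondivergence form of the equation.
By \cite[Lemma~3]{SG04}, $\nabla_q\cdot\Phi=2\Lambda(cp-q)$ off the diagonal.
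Since $S\nabla_qc=0$, the same formula holds with the index $\eps$.
Now $cP-Q$ is the hyperbolic gradient of $c$ in $P$; it has length $s$ and divergence $3c$.
This gives
\[
\nabla_p\cdot(\nabla_q\cdot\Phi_\eps)=\frac{\kappa_\eps}{p^0q^0},\qquad
\kappa_\eps=\frac{4cs^2}{(s^2+\eps^2)^{3/2}}+\frac{6c^3\eps^2}{(s^2+\eps^2)^{5/2}}.
\]
Thus $f=f^\eps$ solves
\begin{gather}
\partial_tf=A:\nabla^2f+b\cdot\nabla f+kf,\label{eq:nondiv}\\
A=\int\Phi_\eps f(q)\md q,\quad b=\int2\Lambda_\eps(c-1)(p+q)f(q)\md q,\quad k=\int\frac{\kappa_\eps f(q)}{p^0q^0}\md q.\notag
\end{gather}
Hyperbolic polar coordinates show that, uniformly in $\eps$,
\begin{equation}\label{eq:kappa}
\int_{\{d\le1\}}\kappa_\eps\frac{\md q}{q^0}\le C,\qquad\kappa_\eps\le C\quad\text{on }\{d\ge1\}.
\end{equation}

\begin{lemma}\label{lem:Linfty}
Uniformly in $t\ge0$ and $\eps\in(0,1]$, with $\lambda_1=\lambda_0^2/2$,
\[
\|f_t^\eps\|_\infty\le C,\qquad\int\coth d\;f_t^\eps(q)\md q\le C,\qquad
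\lambda_1\Id\le A\le C\Id,\qquad|b|\le C,\qquad0\le k\le C/p^0.
\]
\end{lemma}

\begin{proof}
The lower bound on $A$ is Corollary~\ref{cor:coercive}.
By \eqref{eq:kappa}, $k\le C+k_1$, where $k_1$ is the contribution of $\{d\le1\}$.
There $p^0$ and $q^0$ are comparable.
Schur's test, H\"older's inequality and Sobolev's inequality for $\sqrt f/p^0$ give
\[
\|k_1\|_{9/5}\le C\|f/p^0\|_{9/5}\le C\|p^0f\|_1^{1/3}\|f/(p^0)^2\|_3^{2/3}\le C(1+J(f))^{2/3}\le C.
\]
Since $9/5>3/2$, the Moser--Alikakos iteration \cite{Ali79} applies.
For $n\ge2$ and $\varphi=f^{n/2}$,
\[
\frac{\md}{\md t}\int f^n=-n(n-1)\int f^{n-2}A\nabla f\cdot\nabla f+(n-1)\int kf^n\le-2\lambda_1\|\nabla\varphi\|_2^2+n\int k\varphi^2.
\]
We have $\int k_1\varphi^2\le C\|\varphi\|_{9/2}^2\le C\|\varphi\|_2^{1/3}\|\nabla\varphi\|_2^{5/3}$.
Young's inequality and Nash's inequality $\|\varphi\|_2^2\le C\|\nabla\varphi\|_2^{6/5}\|\varphi\|_1^{4/5}$ then give
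\[
\frac{\md}{\md t}\int f^n\le-\lambda_1\|\nabla\varphi\|_2^2+Cn^6\|\varphi\|_2^2\le-\int f^n+Cn^{15}\Big(\int f^{n/2}\Big)^2.
\]
The numbers $x_n=\max\{1,\|f_0\|_\infty^n,\sup_t\int f_t^n\}$ therefore satisfy $x_n\le Cn^{15}x_{n/2}^2$.
Along $n=2^j$ the sequence $x_n^{1/n}$ is bounded, and so is $\|f_t\|_\infty$.

The integral of $\coth d$ over $\{q:d\le1/p^0\}$ is at most $C/p^0$, and $\coth d\le Cq^0$ on the complement.
Hence $\int\coth d\;f(q)\md q\le C(\|f\|_\infty+E_0)$.
The remaining bounds follow from Lemma~\ref{lem:kernel}(ii), \eqref{eq:kappa}, and
\begin{equation}\label{eq:drift}
\frac1{p^0q^0}\le2\Lambda(c-1)=\frac{2c^2}{p^0q^0s(c+1)}\le\frac{2\coth d}{p^0q^0},
\end{equation}
since $\Lambda_\eps\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solution}]
\emph{Step 1. Logarithmic derivatives.}
Fix $T$.
By \eqref{eq:data} and Lemma~\ref{lem:Linfty}, $u^\eps=f^\eps/f_0$ solves a uniformly parabolic equation in nondivergence form, with bounded coefficients and initial value $1$.
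The maximum principle gives $\ee^{-Ct}\le u^\eps\le\ee^{Ct}$.
Apply the Krylov--Safonov estimate \cite{KS80} to $u^\eps-1$, extended by zero to negative times.
It bounds $u^\eps$, uniformly in $\eps$, in a parabolic H\"older space $C^\delta=C^{\delta/2,\delta}([0,T]\times\R^3)$.

We claim that if $\nabla^ju^\eps$ is bounded in $C^\delta$ for $j\le n$, then so are $\nabla^jA$, $\nabla^jb$ and $\nabla^jk$.
Split each kernel by a smooth cutoff in $c$ into parts supported in $\{d\ge1/2\}$ and $\{d\le1\}$.
For the first part, use Lemma~\ref{lem:kernel}(iii) and $\|f^\eps_t-f^\eps_{t'}\|_1\le\|u^\eps_t-u^\eps_{t'}\|_\infty$.
In the second, substitute $Q=\mathsf B_PQ'$, where $\mathsf B_P$ is the boost taking $(1,0)$ to $P$.
This preserves $\md q/q^0$ and makes $c$ and $s$ independent of $p$.
The matrix $S/s^2$ becomes the spatial block of $\mathsf B_P\Pi\mathsf B_P^{\mathsf T}$, where $\Pi$ is the projection onto the spatial plane orthogonal to $q'$.
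The coefficient thus takes the form
\[
\int_{|q'|\le\sinh1}\mathsf k_\eps(p,q')\,f_t^\eps(\mathsf B_PQ')\md q',\qquad\int|\nabla_p^j\mathsf k_\eps|\md q'\le C_j(p^0)^{C_j}.
\]
The derivatives of $\mathsf B_P$ also grow at most polynomially.
On the other hand, the derivatives of $f^\eps=u^\eps f_0$ up to order $n$ and their local H\"older seminorms are $O(\ee^{-\theta_0q^0})$, and $q^0\ge p^0/\ee$ when $d\le1$.
This proves the claim.

By the Schauder estimates \cite{Kry96} and induction, every $\nabla^ju^\eps$ and $\partial_t\nabla^ju^\eps$ is bounded in $C^\delta$, uniformly in $\eps$.
Along a sequence $\eps\to0$, these functions and the coefficients converge locally uniformly on $[0,\infty)\times\R^3$.
By Lemma~\ref{lem:kernel}(ii), (iv) and dominated convergence, the limit $f$ solves \eqref{eq:Landau}, has the conservation laws, and satisfies $\frac{\md}{\md t}H(f_t)=-\mathcal D(f_t)$.
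It has property (ii).
It also solves \eqref{eq:nondiv} with the bounds of Lemma~\ref{lem:Linfty}, where $A$ and $b$ are given by the formulas with $\eps=0$.

\emph{Step 2. Uniform tails.}
By \eqref{eq:drift}, Jensen's inequality and Lemma~\ref{lem:Linfty},
\[
b\cdot v\ge|v|^2\int\frac{f(q)}{q^0}\md q-\frac2{p^0}\int\coth d\;f(q)\md q\ge\frac{|v|^2}{E_0}-\frac C{p^0}.
\]
Since $p^0$ is convex, for $0<\theta\le1$ we get
\[
(A:\nabla^2+b\cdot\nabla+k)\ee^{-\theta p^0}\le\Big(C\theta^2-\frac{\theta|v|^2}{E_0}+\frac C{p^0}\Big)\ee^{-\theta p^0}.
\]
Choose $\theta\le\theta_0$ small and then $R$ large, so that this is negative for $|p|\ge R$.
A large multiple of $\ee^{-\theta p^0}$ dominates $f$ at $t=0$, and for all times on $\{|p|\le R\}$.
The comparison principle proves (i).

\emph{Step 3. Relaxation.}
Choose $t_n\to\infty$ with $\mathcal D(f_{t_n})\to0$.
By Corollary~\ref{cor:coercive} and (i), a subsequence of $\sqrt{f_{t_n}}$ converges to some $\sqrt M$, weakly in $H^1$, strongly in $L^2$ and almost everywhere.
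By (i), $M$ has the mass, momentum and energy of $f_0$, and $H(f_{t_n})\to H(M)$.
Lower semicontinuity gives $\mathcal D_1(M)=0$, that is,
\begin{equation}\label{eq:null}
(v-w)\times D(M\otimes M)=0.
\end{equation}
The first integral in \eqref{eq:reconstruct} then vanishes, and the second is affine in $v$.
Thus $\nabla M=(b_0+\Omega v)M$ for a constant vector $b_0$ and matrix $\Omega$, so $M$ is smooth and positive.
By \eqref{eq:null}, $z\times\Omega z=0$ for all small $z$, and $\Omega$ is a multiple of the identity.
Hence $M$ is a J\"uttner density.
Consequently $H(f_t|M)=H(f_t)-H(M)$, which is nonincreasing and tends to zero along $t_n$.
This proves (iii).
\end{proof}

\section{Discussion: The relativistic Landau master equation}\label{sec:discussion}

The constant in \eqref{eq:main} does not depend on $h$, so the estimate survives the grazing limit at fixed $N$.
That limit is the relativistic Landau master equation
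\begin{equation}\label{eq:master}
\partial_tF=\mathcal L^NF:=\frac1N\sum_{i<j}(\nabla_{p_i}-\nabla_{p_j})\cdot\big(\Phi(p_i,p_j)(\nabla_{p_i}-\nabla_{p_j})F\big).
\end{equation}
We realize $-\mathcal L^N$ on $L^2(\R^{3N})$ as the form sum of the nonnegative self-adjoint operators $-L_{ij}/N$.
The form is densely defined, since its domain contains the smooth functions compactly supported away from the diagonals.

\begin{corollary}\label{cor:master}
Under \eqref{eq:data}, the solution $F_t^{N,0}=\exp(t\mathcal L^N)f_0^{\otimes N}$ of \eqref{eq:master} satisfies, for every $T>0$ and $k\ge1$,
\[
\sup_{N\ge2}\ \sup_{t\le T}H\big(F_t^{N,0}\big|f_t^{\otimes N}\big)\le C_T,\qquad
\lim_{N\to\infty}\ \sup_{t\ge0}\big\|(F_t^{N,0})^{k|N}-f_t^{\otimes k}\big\|_{L^1}=0.
\]
\end{corollary}

\begin{proof}
We pass to the limit by the argument used in \cite{Du25} for the nonrelativistic process.
By the spectral theorem, the quadratic forms of $-\mathcal L^{N,h}$ increase to that of $-\mathcal L^N$ as $h\downarrow0$.
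The monotone convergence theorem for closed forms \cite{Sim78} gives strong convergence of the semigroups, so $F_t^N\to F_t^{N,0}$ in $L^2$.
Energy conservation gives tightness, so the convergence also holds in $L^1$.
The first bound follows from \eqref{eq:main} by lower semicontinuity.
The law of the total energy and momentum is preserved in the limit.
The limit semigroup is Markov and leaves $M^{\otimes N}$ invariant, so the entropy relative to $M^{\otimes N}$ is nonincreasing.
The last part of Section~\ref{sec:proof} therefore applies without change.
\end{proof}

\begin{remark}[Optimality in $N$]\label{rem:sharp}
Suppose that $\int(p^0)^2f_t\ne\int(p^0)^2f_0$.
By Proposition~\ref{prop:solution}, this holds for all large $t$ if the second moments of $f_0$ and $M$ differ.
The variable $\sqrt N(\en-E_0)$ has the same law under $F_t^N$, or $F_t^{N,0}$, as under $f_0^{\otimes N}$.
By the central limit theorem, its laws under $F_t^N$ and $f_t^{\otimes N}$ converge to two different Gaussians.
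Pinsker's inequality gives $\liminf_NH(F_t^N|f_t^{\otimes N})>0$, whatever the choice of $h_N$.
\end{remark}

\begin{remark}[Failure of Fisher monotonicity]\label{rem:Fisher}
Let $M$ be proportional to $\ee^{-p^0}$.
The first variation of $I$ at $M$ is $2\Delta p^0-|v|^2$.
It is bounded and nonconstant, hence not a combination of $1$, $p$ and $p^0$.
A small perturbation in $C_c^\infty$ therefore gives an $f_0$ satisfying \eqref{eq:data}, with the conserved quantities of $M$ and $I(f_0)<I(M)$.
By Proposition~\ref{prop:solution}(iii) and lower semicontinuity, $I(f_t)>I(f_0)$ for large $t$.
For such $t$ and $h_N\to0$, Theorem~\ref{thm:main} and superadditivity of $I$ give $\liminf_N\frac1NI(F_t^N)\ge I(f_t)>I(f_0)$.
Thus the Fisher information of the particle system is not monotone either.
\end{remark}

\appendix

\section{The regularized equation}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
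Here constants may depend on $\eps$.
For $\rho\in L^1$, set
\[
\mathcal A_\rho f=\nabla\cdot\int\big(\Phi_\eps\nabla f(p)+f(p)\nabla_q\cdot\Phi_\eps\big)\rho(q)\md q,
\]
so that $\mathcal C_\eps(f)=\mathcal A_ff$.
By Lemma~\ref{lem:kernel}(iii), the coefficients of $\mathcal A_\rho$ are bounded in $C^j_b$ by $C_j\|\rho\|_1$.
By \eqref{eq:data}, the same is true of the conjugated operator $f_0^{-1}\mathcal A_\rho f_0$.

Let $\mathcal X\subset C([0,\tau];L^1)$ be the closed set of curves of probability densities with $\rho_0=f_0$ and $\|\rho_t-\rho_{t'}\|_1\le|t-t'|^{1/2}$.
If $\tau$ is small, then $\lambda(\rho_t)\ge\lambda_0/2$ on $\mathcal X$, and $\mathcal A_{\rho_t}$ is uniformly elliptic by Corollary~\ref{cor:coercive}.
Apply linear Schauder theory \cite{Kry96} and the maximum principle to the conjugated equation.
We obtain a solution of $\partial_tf=\mathcal A_{\rho_t}f$ for which $f/f_0$ is bounded below and bounded in every $C_b^j$, uniformly over $\rho\in\mathcal X$.
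It has mass one, and $\|f_t-f_{t'}\|_1\le C|t-t'|$.
The linear flow is a contraction in $L^1$.
Hence, by Duhamel's formula, the solutions associated with $\rho$ and $\tilde\rho$ satisfy
\[
\|f_t-\tilde f_t\|_1\le\int_0^t\|\mathcal A_{\rho_{t'}-\tilde\rho_{t'}}\tilde f_{t'}\|_1\md t'\le C\tau\sup_{t'\le\tau}\|\rho_{t'}-\tilde\rho_{t'}\|_1.
\]
For small $\tau$, the map $\rho\mapsto f$ is therefore a contraction of $\mathcal X$, and its fixed point is a local solution.

The identity $\int\varphi\,\mathcal C_\eps(f)=-\frac12\iint\Phi_\eps D(f\otimes f)\cdot(\nabla\varphi(p)-\nabla\varphi(q))\md p\md q$, with $\varphi=1,p,p^0,\log f$, gives the conservation laws and the entropy identity.
Thus $f_t\in\mathcal K$ and $\lambda(f_t)\ge\lambda_0$ as long as the solution exists.
Testing the equation against the derivatives of $\Phi_\eps(p,\cdot)$ shows that the coefficients of $\mathcal A_{f_t}$ are Lipschitz in time in every $C_b^j$, with constants depending only on $\eps$ and $j$.
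The linear estimates for $f/f_0$ consequently hold on any bounded interval of existence, and the solution extends to all times.
\end{proof}

\end{document}
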